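\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\f}{\mathfrak{f}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Con}{\mathrm{Con}_\infty}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\He}{\mathsf{H}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\sz}[1]{\langle #1\rangle}
\renewcommand{\phi}{\varphi}

\title{Sub-integrable measure equivalence\\ for groups of polynomial growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Austin proved that integrably measure equivalent groups of polynomial growth have bi-Lipschitz asymptotic cones. It is known that $L^1$ cannot be replaced here by $L^p$ for any $p<1$.

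We show that the theorem nevertheless survives below $L^1$: it is enough that both cocycles be $t/(\log t)^c$-integrable for some $c<1/4$. If the groups have the same growth degree $Q$, it is enough that one cocycle be so for some $c<1/(2Q)$. Explicit orbit equivalences show that these statements fail for $c>1/2$ and $c>2/Q$ respectively. As a consequence, we determine exactly which integrability conditions on a single cocycle force the conclusion for all pairs of groups of equal growth degree.
\end{abstract}

\section{Introduction}

A measure coupling of finitely generated (f.-g.) groups $G$ and $H$ gives two cocycles, $\alpha:G\times X\to H$ and $\beta:H\times Y\to G$, over probability-preserving actions. By the Ornstein--Weiss theorem~\cite{OW}, any two infinite amenable groups have such a coupling. Geometry reappears when the cocycles are required to be integrable, as in the integrable measure equivalence (IME) of Bader, Furman and Sauer~\cite{BFS}. Austin~\cite[Theorem 1.1]{Aus} proved that IME groups of polynomial growth have bi-Lipschitz asymptotic cones. By Pansu's theorems~\cite{Pan83,Pan89}, this means that their associated Carnot groups $\gr\,G$ and $\gr\,H$ are isomorphic. Cantrell~\cite{Can} gave a second proof, by showing that an integrable cocycle is asymptotic to a homomorphism of Carnot groups.

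Later work shows that there is little room for improvement. Delabie, Llosa Isenrich and Tessera~\cite{DLT} proved that groups with isomorphic Carnot groups are IME, so no finer invariant can be put in the conclusion.\footnote{The preprint~\cite{Das} asserts that IME determines the Mal'cev completion. That assertion is incompatible with~\cite{DLT}, and it plays no part here.} They also proved that groups of the same growth degree have a coupling which is $L^p$ for every $p<1$. What remains is the range between these exponents and $L^1$.

Call $\phi:[0,\infty)\to[0,\infty)$ a \textbf{gauge} if it is non-decreasing and $\phi(t)/t$ is positive and non-increasing. The cocycle $\alpha$ is \textbf{$\phi$-integrable} if $\phi(|\alpha(s,\cdot)|)$ is integrable for each generator $s$, where $|\cdot|$ is word length. Our main examples are
\[\phi_c(t):=\frac{t}{(\log(e+t))^c}\qquad(0\le c\le 1),\]
so $\phi_0$-integrability is ordinary integrability. Delabie, Koivisto, Le Ma\^itre and Tessera~\cite[Theorem 6.14]{DKLT} coupled $\Z^4$ and the Heisenberg group with $t/(\log t)^{1+\eps}$-integrable cocycles, and asked whether $t/\log t$ is possible~\cite[Question 6.16]{DKLT}. Sharp thresholds are now known for groups of different growth degrees~\cite{Jia,Cor}, but they come from growth and isoperimetry. For groups of equal degree, we know of no earlier obstruction under any hypothesis weaker than $L^1$.

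\begin{thm}\label{thm:two}
Let $G$ and $H$ be infinite f.-g.\ groups of polynomial growth. Suppose they have a measure coupling in which $\alpha$ is $\phi_a$-integrable and $\beta$ is $\phi_b$-integrable, with $a+b<1/2$. Then $\gr\,G\cong\gr\,H$, and hence the asymptotic cones $\Con G$ and $\Con H$ are bi-Lipschitz.
\end{thm}

Austin's theorem is the case $a=b=0$. Together with~\cite{DLT}, Theorem~\ref{thm:two} shows that for $c<1/4$ the existence of a coupling with two $\phi_c$-integrable cocycles is equivalent to IME within this class of groups. It also strengthens~\cite[Corollary 1.2]{Aus}.

\begin{cor}\label{cor:ab}
If a f.-g.\ group has a coupling with $\Z^d$ whose cocycles are $\phi_a$- and $\phi_b$-integrable, with $a+b<1/2$, then it is virtually $\Z^d$.
\end{cor}

When the growth degrees are known to agree, no hypothesis on $\beta$ is needed.

\begin{thm}\label{thm:one}
Let $G$ and $H$ both have polynomial growth of degree $Q\ge1$. If they have a measure coupling in which $\alpha$ is $\phi_a$-integrable for some $a<1/(2Q)$, then $\gr\,G\cong\gr\,H$.
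\end{thm}

The exponents in both theorems are correct up to constant factors. Write $\He_{2r+1}$ for the integer Heisenberg group of dimension $2r+1$.

\begin{thm}\label{thm:ex}
\begin{itemize}
\item[(i)] The groups $\He_3\times\Z^4$ and $\He_5\times\Z^2$ have an orbit equivalence whose two cocycles are $\phi_c$-integrable for every $c>1/2$.
\item[(ii)] For $Q\ge4$, the groups $G=\He_3\times\Z^{Q-4}$ and $H=\Z^Q$ have an orbit equivalence in which $\alpha$ is $\phi_c$-integrable for every $c>2/Q$.
\end{itemize}
\end{thm}

In each case the two groups have the same growth degree and non-isomorphic Carnot groups: in (i), the centres have dimensions $5$ and $3$. Thus the analogue of the question from~\cite{DKLT} has a positive answer for the pair in (i). For conditions on a single cocycle, we obtain a complete answer.

\begin{cor}\label{cor:gauge}
For a gauge $\phi$, the following are equivalent.
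\begin{itemize}
\item[(i)] Whenever two groups of the same polynomial growth degree have a measure coupling in which $\alpha$ is $\phi$-integrable, their asymptotic cones are bi-Lipschitz.
\item[(ii)] $\limsup_{t\to\infty}\phi(t)/\phi_c(t)=\infty$ for every $c\in(0,1]$.
\end{itemize}
\end{cor}

For instance, this holds for $t/(\log\log t)^{100}$. We have not been able to close the gap between $1/4$ and $1/2$ for two cocycles; see Section~\ref{sec:rem}.

Below $L^1$ the ergodic theorem gives no limit for the rescaled cocycle. Instead we find one good scale at which $\alpha$ is close to a linear map $A$ between the abelianizations. This uses convexity and the pigeonhole principle, as is usual in quantitative differentiation~\cite{BJLPS,EFW,Li}, together with a quantitative form of the conjugation argument in~\cite[Lemma 3.5]{Aus}. The maps $A$ may degenerate as the scale grows, so we do not take their limit. We show that $A$ almost carries the relations of $\gr\,G$ to those of $\gr\,H$, and that $A^{-1}$ almost does the reverse. Each system of relations then lies in the closure of the $\mathrm{GL}$-orbit of the other, and this forces the orbits to coincide.

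\section{Background and first steps}

\subsection{Couplings and truncated means}

We use the conventions of~\cite{Aus,Fur}. A measure coupling is a nonzero measure space $(\Omega,m)$ with commuting measure-preserving actions of $G$ and $H$, and finite-measure fundamental domains $X$ for $H$ and $Y$ for $G$. The cocycles, and the induced measure-preserving actions on $X$ and $Y$, are defined by
\[T^gx=\alpha(g,x)\cdot g\cdot x\in X,\qquad S^hy=\beta(h,y)\cdot h\cdot y\in Y.\]
Thus $\alpha(g_1g_2,x)=\alpha(g_1,T^{g_2}x)\alpha(g_2,x)$. Let $\mu$ be the normalization of $m|_X$. An orbit equivalence of free probability-preserving actions gives a coupling with $X=Y$, whose cocycles are the orbit cocycles.

Fix finite symmetric generating sets, and let $B_G(r)$ be the ball of radius $r$ about $e_G$. Put
\[L_\alpha(N):=1+\max_{s}\int\min(|\alpha(s,x)|,N)\,d\mu(x),\]
where $s$ runs over the generators, and define $L_\beta(N)$ similarly. The cocycle identity and Markov's inequality give
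\begin{equation}\label{eq:markov}
\mu\{|\alpha(g,\cdot)|\ge t\}\le |g|\,L_\alpha(N)/t\qquad(0<t\le N).
\end{equation}

The letter $C$ and the $O$-notation denote constants which may depend on the groups and the coupling, and may change from line to line, but never depend on $N$. Let $Q_G$ be the growth degree of $G$, so that $|B_G(r)|$ is comparable to $r^{Q_G}$ for $r\ge1$. Finally, set
\[\eta(N):=\sqrt{\log\log N/\log N}.\]
Our rigidity results all come from the following theorem.

\begin{thm}\label{thm:main}
Let $G$ and $H$ be infinite f.-g.\ groups of polynomial growth with a measure coupling. Then $\gr\,G\cong\gr\,H$ if either
\begin{itemize}
\item[(a)] $\liminf_{N\to\infty}L_\alpha(N)L_\beta(N)\eta(N)=0$, or
\item[(b)] $Q_G=Q_H=Q$ and $\liminf_{N\to\infty}L_\alpha(N)^Q\eta(N)=0$.
\end{itemize}
\end{thm}

\begin{proof}[Proofs of Theorems~\ref{thm:two}, \ref{thm:one} and Corollary~\ref{cor:gauge} from Theorems~\ref{thm:main} and~\ref{thm:ex}]
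Every gauge satisfies $\min(t,N)\le N\phi(t)/\phi(N)$. So if $\alpha$ is $\phi$-integrable, then
\begin{equation}\label{eq:gauge}
L_\alpha(N)\le CN/\phi(N)\qquad(N\ge1).
\end{equation}
Theorems~\ref{thm:two} and~\ref{thm:one} follow at once. If (ii) of Corollary~\ref{cor:gauge} holds, then for any $c>0$ we have $L_\alpha(N)\le C(\log N)^c$ along a sequence, so Theorem~\ref{thm:main}(b) gives (i). If (ii) fails for some $c$, then Theorem~\ref{thm:ex}(ii) with $Q>2/c$ is a counterexample to (i).
\end{proof}

\subsection{Comparison of growth}\label{sub:growth}

For finite $F\subset G$, let $X_F:=X\cap(F\cdot Y)$. We can make $\mu(X_F)$ as close to $1$ as we like. For a.e.\ $x$,
\begin{equation}\label{eq:mult}
g\mapsto\alpha(g,x)\ \text{ is at most $|F|$-to-one on }\{g:T^gx\in X_F\}.
\end{equation}
Indeed, if $\alpha(g,x)=h$ then $T^gx=g\cdot(h\cdot x)$, and a $G$-orbit meets $F\cdot Y$ in exactly $|F|$ points. The next lemma is a variant of Bowen's argument in the appendix to~\cite{Aus}.

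\begin{lem}\label{lem:growth}
Let $G$ and $H$ be any coupled f.-g.\ groups. If $N$ is large and $L_\alpha(N)\le\sqrt{\log N}$, then
\[|B_G(\sqrt N)|\le C\,|B_H(10\sqrt{N\log N})|.\]
In particular, $Q_G\le Q_H$ under either hypothesis of Theorem~\ref{thm:main}.
\end{lem}

\begin{proof}
Take $F$ with $\mu(X_F)\ge9/10$. By~\eqref{eq:markov}, for each $g\in B_G(\sqrt N)$ the conditions $T^gx\in X_F$ and $|\alpha(g,x)|<10\sqrt{N\log N}$ both hold with probability at least $4/5$. So for a positive-measure set of $x$ they hold for at least half of these $g$. Now apply~\eqref{eq:mult}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ab}]
By~\eqref{eq:gauge} and Lemma~\ref{lem:growth}, the group has polynomial growth. By Theorem~\ref{thm:two}, its Carnot group is $\R^d$. Hence it is virtually $\Z^d$.
\end{proof}

\subsection{Initial simplification}

Restricting the actions on $\Omega$ to finite-index subgroups gives a new coupling, with finite unions of translates of $X$ and $Y$ as fundamental domains. The new cocycles differ from the old ones by left and right multiplication by elements of fixed finite sets. So $L_\alpha$ and $L_\beta$ increase by at most a constant factor. The Carnot groups and growth degrees do not change.

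By Gromov's theorem~\cite{Gro}, we may therefore assume that $G$ is torsion-free and nilpotent. Let $V_G:=(G/[G,G])\otimes\R$, and write $\bar g\in V_G$ for the image of $g\in G$. Elements whose images span $V_G$ generate a finite-index subgroup. So we may also assume that the generators of $G$ are $s_1^{\pm1},\dots,s_d^{\pm1}$, where $\bar s_1,\dots,\bar s_d$ is a basis of $V_G$. Declare this basis orthonormal, so that $|\bar g|\le|g|$. We do the same for $H$, with generators $t_1^{\pm1},\dots,t_{d'}^{\pm1}$. Fix $k\ge2$ which is at least the nilpotency class of both groups.

\subsection{Asymptotic cones in terms of relations}

For a Euclidean space $E$, let $\f(E)=\bigoplus_{j=1}^k\f_j(E)$ be the free $k$-step nilpotent Lie algebra on $E$, with the Euclidean norm inherited from the tensor algebra. It is a group under the Baker--Campbell--Hausdorff product $*$. Write $\xi^{(j)}$ for the components of $\xi$, and put
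\[\sz\xi:=\max_j|\xi^{(j)}|^{1/j}.\]
A linear map $P:E\to E'$ induces a graded homomorphism $P_*$ with norm at most $\|P\|^j$ on $\f_j(E)$. The dilations are $\delta_t:=(t\cdot\id)_*$.

Sending $\bar s_i$ to $\log s_i$ defines a homomorphism from $\f(V_G)$ onto the Lie algebra of the Mal'cev completion of $G$. Let $J_G$ be its kernel, and call any preimage of $\log g$ a \textbf{lift} of $g$. Let $I_G^j$ be the space of degree-$j$ components of those elements of $J_G$ which have no components of lower degree, and let $I_G:=\bigoplus_jI_G^j$. The graded Lie algebra of $\gr\,G$ is $\f(V_G)/I_G$. By the Bass--Guivarc'h formula,
\begin{equation}\label{eq:Q}
Q_G=\sum_jj\,d_j(G),\qquad\text{where }d_j(G):=\dim\big(\f_j(V_G)/I_G^j\big).
\end{equation}
In particular $d_1(G)=\dim V_G$.

We need the following routine estimates, which are proved in Appendix~\ref{app}. They hold equally for $H$.

\begin{lem}\label{lem:nil}
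Let $E$ be $V_G$ or $V_H$.
\begin{itemize}
\item[(a)] We have $\sz{\xi_1*\dots*\xi_r}\le C\sum_i\sz{\xi_i}$, with $C$ independent of $r$. Each $\xi\in\f(E)$ is a product of at most $C$ elements of $E$, each of norm at most $C\sz\xi$.
\item[(b)] If $\sum_i|\xi_i|\le K$ and $\sum_i|\xi_i-\xi'_i|\le\eps\le1$, then
\[|\xi_1*\dots*\xi_r-\xi_1'*\dots*\xi_r'|\le C_K\eps,\]
with $C_K$ independent of $r$.
\item[(c)] Each $g\in G$ has a lift $\xi$ with $\sz\xi\le C|g|$. Every lift $\xi$ of $g$ satisfies $\xi^{(1)}=\bar g$ and $|g|\le C(1+\sz\xi)$.
\item[(d)] For each $\xi\in I_G^j$ there is $\hat\xi\in J_G$, equal to $\xi$ plus terms of higher degree, with $|\hat\xi|\le C|\xi|$. If $\xi\in J_G$, $r\ge1$ and $\sz\xi\le r$, then $\dist(\xi^{(j)},I_G^j)\le Cr^{j-1}$.
\item[(e)] If $1\le r\le t$, $h\in B_G(r)$, and $u$ is an integer with $|u|\le t$, then $|s_i^uhs_i^{-u}|\le Ct(r/t)^{1/k}$.
\item[(f)] If $\lambda\in V_G^*$ has norm $1$, $r\ge1$ and $u\ge0$, then at most $C(1+u)r^{Q_G-1}$ elements $g\in B_G(r)$ satisfy $|\lambda(\bar g)|\le u$.
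\end{itemize}
\end{lem}

We also use~\cite[Proposition 3.3]{Aus}: every $g\in G$ is a product of at most $C$ powers of generators, with total length at most $C|g|$.

\section{A linear approximation at one scale}\label{sec:lin}

In this section and the next, $N\to\infty$ along a sequence which realizes the hypothesis of Theorem~\ref{thm:main}, and all statements are for sufficiently large $N$. Write
\[n:=\log N,\qquad L:=L_\alpha(N),\qquad\eta:=\eta(N),\qquad M:=\lceil n^{2k}\rceil.\]
Then $L\eta\to0$, $L\le\sqrt n$ and $1/M\le\eta$. Let $\bar\alpha(g,x)\in V_H$ be the image of $\alpha(g,x)$.

\begin{prop}\label{prop:lin}
There are an integer $\rho\ge1$, for which $R:=M^2\rho$ satisfies $MR\le\sqrt N$, and measurable functions
\[A:X\to\mathrm{Hom}(V_G,V_H),\qquad w:X\to[1,\infty),\qquad Z:X\to[0,\infty)\]
with $\int w\le C$, $\int Z\le CL\eta$ and $\|A\|\le CLw$, which have the following property. For each $h\in B_G(MR)$ there is a set $\mathcal E_h$ of measure at most $CM^{-3}$ such that, for $x\notin\mathcal E_h$ and all $i$,
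\begin{align}
|\bar\alpha(s_i^\rho,T^hx)-\rho A(x)\bar s_i|&\le C\rho\,w(x)Z(T^hx),\label{eq:l1}\\
|\alpha(s_i^\rho,T^hx)|&\le C\rho\,w(x)\big(L+Z(T^hx)\big),\label{eq:l2}\\
\|A(T^hx)-A(x)\|&\le C/M.\label{eq:l3}
\end{align}
\end{prop}

\begin{proof}
\emph{Step 1: choice of scale.} Let $s=s_i$. Let $a(x)$ equal $\bar\alpha(s,x)$ if $|\alpha(s,x)|<N$, and $0$ otherwise. For integers $t\ge1$ define
\[U_t(x):=\Big(L,\ \ \frac1t\sum_{j=0}^{t-1}a(T^{s^j}x),\ \ \frac1t\min\big(|\alpha(s^t,x)|,N\big)\Big)\in\R\oplus V_H\oplus\R.\]
Then $\int|U_t|\le3L$. Write $\hat v:=v/|v|$, and put $\theta:=M^{3+5k}$.

The average of the vectors $U_t(T^{s^{jt}}x)$ over $0\le j<\theta$ agrees with $U_{\theta t}(x)$ in its first two entries. By subadditivity, its last entry is at least that of $U_{\theta t}(x)$, which is non-negative. Therefore
\begin{equation}\label{eq:conv}
\frac1\theta\sum_{j=0}^{\theta-1}U_t(T^{s^{jt}}x)\cdot\hat U_{\theta t}(x)\ge|U_{\theta t}(x)|.
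\end{equation}
In particular, $\int|U_t|$ is non-increasing along the powers of $\theta$. The number of these powers below $\sqrt N$ is at least $n/(C\log n)=1/(C\eta^2)$. So there are consecutive powers $\rho$ and $R':=\theta\rho\le\sqrt N$ such that
\begin{equation}\label{eq:gap}
\int|U_\rho|-\int|U_{R'}|\le CL\eta^2
\end{equation}
for all $d$ choices of $s$ simultaneously. Note that $R'=M^{5k}\cdot MR$.

\medskip
\emph{Step 2: comparison of the two scales.} Put $u:=U_\rho$. By~\eqref{eq:conv}, \eqref{eq:gap} and the invariance of $\mu$, there is $j$ with $0\le j<\theta$ such that $p:=s^{-j\rho}$ and $W:=U_{R'}\circ T^p$ satisfy
\[\frac12\int|u|\,|\hat u-\hat W|^2=\int\big(|u|-u\cdot\hat W\big)\le CL\eta^2.\]
Let $\zeta:=|u|(\hat u-\hat W)$. The Cauchy--Schwarz inequality gives $\int|\zeta|\le CL\eta$. Since $u$ and $W$ both have first entry $L$, the first entry of $\zeta$ is $\zeta_0=L(1-|u|/|W|)$. Hence $u-W=\zeta-(\zeta_0/L)W$, and so
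\begin{equation}\label{eq:uW}
|u-W|\le2|\zeta|\,|W|/L.
\end{equation}

\emph{Step 3: $W$ is almost invariant.} Let $h\in B_G(MR)$ and $p':=s^{R'}p$. The cocycle identity gives
\[\alpha(s^{R'},T^{ph}x)=\gamma'\,\alpha(s^{R'},T^px)\,\gamma^{-1},\]
where $\gamma:=\alpha(php^{-1},T^px)$ and $\gamma':=\alpha(p'hp'^{-1},T^{p'}x)$. By Lemma~\ref{lem:nil}(e), both conjugates of $h$ have length at most $CR'M^{-5}$. So by~\eqref{eq:markov} we have $|\gamma|,|\gamma'|\le R'/M$ outside a set of measure $CLM^{-4}\le CM^{-3}$.

Also by~\eqref{eq:markov}, outside a set of measure $CR'L/N\le M^{-3}$, none of the truncations at $N$ has any effect in $W(x)$, $W(T^hx)$ or $u(T^hx)$. Outside these two sets,
\begin{equation}\label{eq:Winv}
|W(T^hx)-W(x)|\le4/M.
\end{equation}

\emph{Step 4: conclusion.} Write $u_i,W_i,\zeta_i$ for the functions obtained from $s=s_i$, and let $\mathcal E_h$ be the union of the exceptional sets in Step 3. Define $A(x)\bar s_i$ to be the middle entry of $W_i(x)$, and put
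\[w:=\max_i|W_i|/L,\qquad Z:=1/M+\sum_i|\zeta_i|.\]
The bounds on $\int w$, $\int Z$ and $\|A\|$ are clear, and~\eqref{eq:l3} follows from~\eqref{eq:Winv}. For $x\notin\mathcal E_h$, \eqref{eq:uW} and~\eqref{eq:Winv} give
\[|u_i(T^hx)-W_i(x)|\le Cw(x)Z(T^hx).\]
The middle entry of this inequality gives~\eqref{eq:l1}, and the last entry gives~\eqref{eq:l2}.
\end{proof}

We will apply this to words whose factors are either single letters or \textbf{long steps} $s_i^{\pm\rho}$. The suffixes of such a word are the vertices of a path from $e_G$. A long step joins two vertices $v$ and $s_i^\rho v$, in one order or the other, and we call $v$ its \textbf{foot}. By the cocycle identity, the value of $\alpha(\cdot,x)$ on the word is a product with one term for each factor. A long step with foot $v$ contributes $\alpha(s_i^\rho,T^vx)^{\pm1}$.

\begin{cor}\label{cor:lin}
For each $\eps>0$ there are a constant $C_\eps$ and sets $X_N\subset X$ with $\mu(X_N)\ge1-\eps$ such that
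\[|\bar\alpha(g,x)-A(x)\bar g|\le C_\eps L\eta R\qquad\text{whenever }|g|\le R\text{ and }x,T^gx\in X_N.\]
\end{cor}

\begin{proof}
Fix $h\in B_G(2R)$. By~\cite[Proposition 3.3]{Aus}, $h$ is a product of at most $CM^2$ long steps and at most $C\rho$ single letters. Outside a set of measure $C/M$, we have $x\notin\mathcal E_v$ for each foot $v$, and each single letter contributes an element of length less than $N$. Summing~\eqref{eq:l1} then gives
\[|\bar\alpha(h,x)-A(x)\bar h|\le Cw(x)\Xi(x).\]
Here $\Xi(x)$ is the sum of $L\rho$, the terms $\rho Z(T^vx)$ over the feet, and the lengths, truncated at $N$, of the contributions of the single letters. Thus $\int\Xi\le C(L\rho+L\eta R)\le CL\eta R$.

Say that $h$ is \emph{bad for $x$} if~\eqref{eq:l3} fails or if $|\bar\alpha(h,x)-A(x)\bar h|>KL\eta R$. By Markov's inequality for $w$ and $\Xi$, the probability of this is arbitrarily small, uniformly in $h$, once the constant $K$ and then $N$ are large. Let $X_N$ be the set of $x$ for which fewer than $|B_G(R)|/2$ elements of $B_G(2R)$ are bad. Since $|B_G(2R)|\le C|B_G(R)|$, we can choose $K$ so that $\mu(X_N)\ge1-\eps$.

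Now let $|g|\le R$, and suppose that $x$ and $x':=T^gx$ lie in $X_N$. There is $h\in B_G(R)$ such that $h$ is not bad for $x'$ and $hg$ is not bad for $x$. Since $T^hx'=T^{hg}x$, \eqref{eq:l3} gives $\|A(x)-A(x')\|\le C/M$. Therefore
\[\bar\alpha(g,x)=\bar\alpha(hg,x)-\bar\alpha(h,x')=A(x)\bar g+O(KL\eta R+R/M).\qedhere\]
\end{proof}

\section{Completion of the proof}

Put $L':=L_\beta(N)$ under hypothesis (a) of Theorem~\ref{thm:main}, and $L':=L^{Q-1}$ under hypothesis (b). In both cases
\begin{equation}\label{eq:small}
L'\ge1,\qquad LL'\eta\to0,\qquad LL'\le\sqrt n.
\end{equation}
The next proposition is the only place where the two cases differ.

\begin{prop}\label{prop:onto}
There is a constant $C_1\ge1$ such that, with probability at least $1/2$, the map $A(x)$ has a right inverse of norm at most $C_1L'$.
\end{prop}

\begin{proof}
\emph{Case (a).} Let $\eps:=1/(10d')$, and choose $F$ with $\mu(X_F)\ge1-\eps$. Write each $x\in X_F$ as $f\cdot y$ with $f\in F$ and $y\in Y$. Taking preimages under $x\mapsto y$ multiplies $m$-measure by at most $|F|$. Choose a finite $F'\subset H$ with $m(Y\setminus F'\cdot X)\le\eps\, m(X)/|F|$.

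Fix $h\in H$. For $x$ outside a set of $\mu$-measure $2\eps$, we have $x\in X_F$ and $S^hy=f'\cdot x'$ for some $f'\in F'$ and $x'\in X$. Put $g:=\beta(h,y)f^{-1}$. Then $x'=f'^{-1}h\cdot g\cdot x$, which says that
\[x'=T^gx\qquad\text{and}\qquad\alpha(g,x)=f'^{-1}h.\]
Taking preimages under $x\mapsto x'$ multiplies measure by at most $|F||F'|$. So if $X_N$ is given by Corollary~\ref{cor:lin} for $\eps/(|F||F'|)$, then $x,x'\in X_N$ outside a further set of measure $2\eps$.

Now take $h:=t_i^r$ with $r:=\lfloor R/(2KL')\rfloor$, where $K$ is a large constant. Note that $r\to\infty$. By the analogue of~\eqref{eq:markov} for $\beta$, we have $|\beta(h,y)|\le R/2$, and hence $|g|\le R$, outside a further set of measure $\eps$.

Altogether, with probability at least $1-5d'\eps=1/2$, there are $g_1,\dots,g_{d'}\in B_G(R)$ such that
\[|A(x)\bar g_i-r\bar t_i|\le CL\eta R+C\qquad(1\le i\le d').\]
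Define $B_0:V_H\to V_G$ by $B_0\bar t_i:=\bar g_i/r$. Then $\|B_0\|\le CL'$ and
\[\|A(x)B_0-\id\|\le C(LL'\eta+1/r)\to0.\]
So $B_0(A(x)B_0)^{-1}$ is the required right inverse.

\medskip
\emph{Case (b).} Choose $X_F$ and $X_N$ of measure at least $0.99$. By~\eqref{eq:markov}, for each $g\in B_G(R)$ the conditions
\[T^gx\in X_F\cap X_N\qquad\text{and}\qquad|\alpha(g,x)|<100LR\]
hold with probability at least $0.97$. So, with probability at least $1/2$, we have $x\in X_N$ and these conditions hold for at least half of the elements of $B_G(R)$.

Fix such an $x$ and a unit covector $\lambda\in V_H^*$, and let $\sigma:=\|\lambda\circ A(x)\|$. By Corollary~\ref{cor:lin}, those elements $g$ satisfy $|\lambda(\bar\alpha(g,x))|\le(\sigma+CL\eta)R$. By~\eqref{eq:mult} and Lemma~\ref{lem:nil}(f) for $H$,
\[R^Q\le C\big(1+(\sigma+L\eta)R\big)(LR)^{Q-1}.\]
Since $1/R\le L\eta$ and $L^Q\eta\to0$, this gives $\sigma\ge L^{1-Q}/C$. As $\lambda$ was arbitrary, $A(x)$ has a right inverse of norm at most $CL^{Q-1}$.
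\end{proof}

We next realize a relation of $\gr\,G$ by a closed path in $G$. The auxiliary map $P$ will let us measure this path in a Euclidean structure adapted to either group.

\begin{lem}\label{lem:loop}
Let $E$ be $V_G$ or $V_H$, and let $P:E\to V_G$ be linear with $\|P\|\le1$. Let $\xi\in\f_j(E)$ be a unit vector with $P_*\xi\in I_G^j$. Then there are $l\le C$, vectors $v_1,\dots,v_l\in E$ and $z_1,\dots,z_l\in\Z^d\subset V_G$, and a word $\omega$ in the generators, such that
\[v_1*\dots*v_l=\xi,\qquad|v_i|\le C,\qquad|z_i-MPv_i|\le C,\]
the length of $\omega$ is at most $CRM^{-1/k}$, and
\begin{equation}\label{eq:loop}
\omega\,b_1^M\cdots b_l^M=e_G,\qquad\text{where }b_i:=s_1^{\rho z_{i1}}\cdots s_d^{\rho z_{id}}.
\end{equation}
The word in~\eqref{eq:loop} has length at most $C_0R$ for a constant $C_0$. All these constants depend only on the groups.
\end{lem}

\begin{proof}
Obtain the $v_i$ from Lemma~\ref{lem:nil}(a), and obtain $z_i$ by rounding $MPv_i$. The lift $\tilde b_i:=(\rho z_{i1}\bar s_1)*\dots*(\rho z_{id}\bar s_d)$ of $b_i$ satisfies
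\[\delta_{1/R}\tilde b_i=z_i/M^2+O(M^{-2})=Pv_i/M+O(M^{-2}).\]
Multiplying these lifts gives a lift $\tilde g$ of $g:=b_1^M\cdots b_l^M$. By Lemma~\ref{lem:nil}(b),
\[\delta_{1/R}\tilde g=Pv_1*\dots*Pv_l+O(1/M)=P_*\xi+O(1/M).\]
Let $\hat\xi\in J_G$ be given by Lemma~\ref{lem:nil}(d) for $P_*\xi$. Then $\delta_{1/R}(R^j\hat\xi)=P_*\xi+O(1/R)$. So $\tilde g*(-R^j\hat\xi)$ is another lift of $g$, and its image under $\delta_{1/R}$ is $O(1/M)$. Lemma~\ref{lem:nil}(c) now gives $|g|\le CRM^{-1/k}$. Let $\omega$ be a shortest word for $g^{-1}$.
\end{proof}

Call $x$ \textbf{regular} if $w(x)\le C_2$ and the averages over $h\in B_G((C_0+1)R)$ of
\[1_{\mathcal E_h}(x),\qquad Z(T^hx),\qquad\sum_{s}\min\big(|\alpha(s,T^hx)|,N\big)\]
are at most $C_2M^{-3}$, $C_2L\eta$ and $C_2L$ respectively. By Markov's inequality, we can fix $C_2$ so that the regular points have measure at least $3/4$. For each $N$, fix a regular point $x$ which also satisfies the conclusion of Proposition~\ref{prop:onto}. From now on write $A:=A(x)$, so that $\|A\|\le CL$.

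\begin{prop}\label{prop:rel}
Let $E$ be $V_G$ or $V_H$. Suppose that $P:E\to V_G$ and $P':V_H\to E$ are linear maps with
\[P'AP=\id,\qquad\|P\|\le1,\qquad\|P'\|\le C_1L'.\]
Then every unit vector $\xi\in\f_j(E)$ with $P_*\xi\in I_G^j$ satisfies $\dist(\xi,P'_*I_H^j)=o(1)$ as $N\to\infty$, uniformly in $P$, $P'$ and $\xi$.
\end{prop}

\begin{proof}
\emph{Step 1: positioning the loop.} Take the loop~\eqref{eq:loop}. It consists of $\omega$ and $lM$ \emph{blocks} $b_i$, and each block consists of at most $CM$ long steps. Translate the loop on the right by $h\in B_G(R)$. For each vertex $v$, the average over $h$ of a non-negative function of $vh$ is at most $C$ times the average of that function over $B_G((C_0+1)R)$. So, by regularity and Markov's inequality, we can choose $h$ such that:
\begin{itemize}
\item the number of feet $v$ with $x\in\mathcal E_{vh}$ is at most $C/M$, and hence is zero;
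\item if $Z_p$ is the sum of $Z(T^{vh}x)$ over the feet $v$ in the $p^{\rm th}$ block, then $\sum_pZ_p\le CM^2L\eta$;
\item the lengths of the contributions of the letters of $\omega$, truncated at $N$, add up to at most $CLRM^{-1/k}$. This is less than $N$, so the truncation has no effect.
\end{itemize}

\emph{Step 2: lifting its image.} Expand $e_H=\alpha(e_G,T^hx)$ along the loop, and lift each term to $\f(V_H)$ using Lemma~\ref{lem:nil}(c). Let $\gamma_0$ be the product of the lifts coming from $\omega$, and let $\gamma_p$ be the product coming from the $p^{\rm th}$ block. Then
\[\gamma:=\gamma_0*\gamma_1*\dots*\gamma_{lM}\in J_H.\]
Suppose the $p^{\rm th}$ block is a copy of $b_i$. By~\eqref{eq:l1}, \eqref{eq:l2} and Lemma~\ref{lem:nil}(a),
\[|\gamma_p^{(1)}-\rho Az_i|\le C\rho Z_p,\qquad\sz{\gamma_p}\le C\rho(ML+Z_p),\qquad\sz{\gamma_0}\le CLRM^{-1/k}.\]
In particular $\sz\gamma\le CLR$.

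\medskip
\emph{Step 3: rescaling.} Put $\gamma'_p:=P'_*\delta_{1/R}\gamma_p\in\f(E)$. Since $P'AP=\id$, we have $P'Az_i=Mv_i+O(LL')$. Therefore, for $p\ge1$,
\[\big|(\gamma'_p)^{(1)}-v_i/M\big|\le C\,\frac{LL'+L'Z_p}{M^2},\qquad\sz{\gamma_p'}\le C\Big(\frac{LL'}M+\frac{L'Z_p}{M^2}\Big).\]
The second bound is $o(1)$ by~\eqref{eq:small}, so the components of $\gamma_p'$ of degree at least $2$ have norm at most $\sz{\gamma_p'}^2$. Summing over the blocks, with $i$ depending on $p$ as above, gives
\[\sum_{p=1}^{lM}|\gamma'_p-v_i/M|\le C\Big(\frac{LL'}M+LL'\eta+\frac{(LL')^2}M+(LL'\eta)^2\Big)=o(1).\]
Also $\sz{\gamma_0'}\le CLL'M^{-1/k}=o(1)$. So Lemma~\ref{lem:nil}(b) yields
\[P'_*\delta_{1/R}\gamma=v_1*\dots*v_l+o(1)=\xi+o(1).\]
Finally, Lemma~\ref{lem:nil}(d) places $\gamma^{(j)}$ within $C(LR)^{j-1}$ of $I_H^j$. Taking degree-$j$ components, we obtain
\[\dist(\xi,P'_*I_H^j)\le o(1)+C(LL')^j/R=o(1).\qedhere\]
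\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $B$ be a right inverse of $A$ with $\|B\|\le C_1L'$. Apply Proposition~\ref{prop:rel} with
\[E=V_H,\qquad P=B/(C_1L'),\qquad P'=C_1L'\cdot\id.\]
It shows that every unit vector in
\[K^j:=\{\xi\in\f_j(V_H):B_*\xi\in I_G^j\}\]
is within $o(1)$ of $I_H^j$. Hence $\dim K^j\le\dim I_H^j$ for large $N$. The codimension of $K^j$ is at most $d_j(G)$, so $d_j(H)\le d_j(G)$ for every $j$. On the other hand, $Q_G\le Q_H$ by Lemma~\ref{lem:growth}. By~\eqref{eq:Q}, it follows that $d_j(H)=d_j(G)$ for every $j$.

In particular $A$ is invertible, $B=A^{-1}$, and $K^j=A_*I_G^j$ has the same dimension as $I_H^j$. Thus $A_*I_G^j\to I_H^j$ in the Grassmannian as $N\to\infty$. Now apply Proposition~\ref{prop:rel} again, with
\[E=V_G,\qquad P=\id,\qquad P'=A^{-1}.\]
Since the dimensions agree, this gives $A_*^{-1}I_H^j\to I_G^j$.

Identify $V_G$ and $V_H$ with $\R^d$. Let $O_G$ and $O_H$ be the $\mathrm{GL}_d(\R)$-orbits of $(I_G^j)_j$ and $(I_H^j)_j$ in the product of the Grassmannians. We have shown that each of these orbits lies in the closure of the other. They are semi-algebraic sets, and every nonempty semi-algebraic set $O$ satisfies $\dim(\overline O\setminus O)<\dim O$~\cite[Proposition 2.8.13]{BCR}. If the orbits were distinct, they would be disjoint, and each would have smaller dimension than the other. So they coincide, and some linear map induces a graded isomorphism $\f(V_G)/I_G\cong\f(V_H)/I_H$.
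\end{proof}

\section{Examples}

This section proves Theorem~\ref{thm:ex}. As in the F\o lner tiling constructions of~\cite{DKLT,DLT}, both groups act on a space of digits, and their orbits are the classes of the cofinite relation (agreement in all but finitely many digits). The additional idea is to shift the digits by an amount which grows slowly with their position. This stretches some directions and shrinks others, and the shrinking makes the central discrepancy between the groups cheaper to correct.

\subsection{Heisenberg groups acting on digits}

Let $\Z_2$ be the $2$-adic integers with Haar measure. We discard the null set of elements whose digits are eventually constant. The cofinite class of $x$ is then $x+\Z$. For two cofinitely equal points, $\Delta$ denotes the second value of a quantity minus the first.

For non-negative integers $x,y$ with binary digits $x_p,y_p$, put
\[\psi(x,y):=\sum_{p>p'}x_py_{p'}2^{p+p'}.\]
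Given two pairs $(x,y)$ and $(x',y')$ of such integers, define
\[\tau=\tau(x,y):=x\,\Delta y-\Delta\psi(x,y),\]
suppressing the second pair from the notation.

Split each integer at position $p$ as $x=x_{\rm lo}+x_{\rm hi}$, with $0\le x_{\rm lo}<2^p$ and $2^p\mid x_{\rm hi}$. Then $\psi(x,y)=\psi(x_{\rm lo},y_{\rm lo})+x_{\rm hi}y_{\rm lo}+\psi(x_{\rm hi},y_{\rm hi})$, and hence
\begin{equation}\label{eq:split}
\begin{split}
\tau(x,y)&=\tau(x_{\rm hi},y_{\rm hi})+x_{\rm lo}\Delta y-y'_{\rm lo}\Delta x_{\rm hi}-\Delta\psi(x_{\rm lo},y_{\rm lo})\\
&=\tau(x_{\rm hi},y_{\rm hi})+O\big(2^p(2^p+|\Delta x|+|\Delta y|)\big).
\end{split}
\end{equation}
The first line shows that digits above the highest changed position do not affect $\tau$. So $\tau$ is defined for cofinitely equal pairs in $\Z_2^2$, and $|\tau|\le C4^p$ if $p$ is the highest changed position.

Realize $\He_{2r+1}$ as $\Z^r\times\Z^r\times\Z$, with the product
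\[(a',b',t')(a,b,t)=(a+a',\ b+b',\ t+t'+a\cdot b').\]
Word length is at most $C(|a|+|b|+|t|^{1/2})$. To cofinitely equal points of $\Z_2^{2r+1}$, with coordinates $(x_1,y_1,\dots,x_r,y_r,z)$, assign the element
\begin{equation}\label{eq:coc}
\Big((\Delta x_j)_j,\ (\Delta y_j)_j,\ \Delta z-\sum_j\tau(x_j,y_j)\Big)\in\He_{2r+1}.
\end{equation}
For three pairs, $\tau$ from the first to the second plus $\tau$ from the second to the third exceeds $\tau$ from the first to the third by $(x'-x)(y''-y')$. So~\eqref{eq:coc} is a cocycle. For a fixed first point, it is a bijection from the cofinite class onto the group. It therefore defines a free action whose orbits are the cofinite classes, and any such action preserves the measure. Adding further coordinates on which $\Z$ acts by translation gives actions of the groups $\He_{2r+1}\times\Z^q$.

Call $z$ \emph{central} and all other coordinates \emph{horizontal}. Use the generators which change one horizontal coordinate by $\pm1$ and have last entry $0$ in~\eqref{eq:coc}. For any such generator,
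\begin{equation}\label{eq:tail}
\Pr\big\{\text{a horizontal digit at a position}\ge p,\text{ or a central digit at a position}\ge2p,\text{ changes}\big\}\le C2^{-p}.
\end{equation}
Indeed, the highest changed horizontal position equals $j$ with probability $2^{-j-1}$. In that case $z$ changes by an integer of size $O(4^j)$ which is independent of $z$. It remains to note that $\sum_j2^{-j}\min(1,C4^{j-p})\le C2^{-p}$.

\subsection{Shifting digits}

Fix integers $0=p_0<p_1<\dots$. If $p_i\le p<p_{i+1}$, say that position $p$ belongs to \emph{epoch} $i(p):=i$. Given $u\in\Z_2$ and a sequence $\sigma=(\sigma_i)_{i\ge1}$ of $r$-bit strings, form $u[\sigma]\in\Z_2$ by inserting $\sigma_i$ immediately below digit $p_i$ of $u$, for every $i\ge1$. We count these \emph{spare bits} $\sigma_i$ as part of epoch $i$. The digits of $u$ in epoch $i$ move up by $ri$ places. So if nothing changes in the epochs after the $i^{\rm th}$, then
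\begin{equation}\label{eq:shift}
\Delta u[\sigma]=2^{ri}\Delta u+O(2^{p_i+ri}).
\end{equation}

In each example we describe one space of independent uniform bits, together with two \emph{charts} which arrange those bits as elements of $\Z_2^s$. Each group acts through its own chart. Both actions have the cofinite classes as orbits, so they are orbit equivalent. The \emph{level} of a move is the last epoch in which some bit changes. Gauges are subadditive, so we may estimate the terms in a bound for the cocycle separately.

\begin{proof}[Proof of Theorem~\ref{thm:ex}(i)]
Let $p_i:=4^i$ for $i\ge1$, so that $2^{-i(p)}\le C(p+1)^{-1/2}$. The coordinates are $x_1,y_1,x_2,y_2,w_1,w_2,z\in\Z_2$ and four sequences $\sigma^1,\dots,\sigma^4$ of single bits. For $z$ alone, the epochs begin at the positions $2p_i$, and $z[\sigma^3,\sigma^4]$ is formed by inserting the two bits $\sigma^3_i,\sigma^4_i$ at the start of epoch $i$. The charts are
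\begin{align*}
G=\He_3\times\Z^4&:\quad\big(x_1,\ y_1,\ z;\ \ x_2[\sigma^1],\ y_2[\sigma^2],\ w_1[\sigma^3],\ w_2[\sigma^4]\big),\\
H=\He_5\times\Z^2&:\quad\big(x_1[\sigma^1],\ y_1[\sigma^2],\ x_2,\ y_2,\ z[\sigma^3,\sigma^4];\ \ w_1,\ w_2\big).
\end{align*}

Apply a generator of either group. Let $i$ be the level of the move, and put $D_i:=2^{p_i+i}$. By~\eqref{eq:shift}, the coordinates $x_j,y_j,w_j$ change by $O(2^{p_i})$, and every horizontal coordinate in either chart changes by $O(D_i)$. In the same way,
\[\Delta z[\sigma^3,\sigma^4]=4^i\Delta z+O(D_i^2).\]
Now apply~\eqref{eq:split} to $(x_1,y_1)$ at position $p_i$, and to $(x_1[\sigma^1],y_1[\sigma^2])$ at position $p_i+i$. Once the unchanged later epochs are discarded, the high parts of the second pair are exactly $2^i$ times those of the first. Hence
\[\tau(x_1[\sigma^1],y_1[\sigma^2])=4^i\tau(x_1,y_1)+O(D_i^2).\]
So the last entries $t_G$ and $t_H$ of~\eqref{eq:coc} in the two charts are related by
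\[t_H=4^it_G-\tau(x_2,y_2)+O(D_i^2).\]

Let $p$ be the highest changed position in $x_2$ or $y_2$; if neither changes, omit the terms involving $p$ below. A generator of $G$ has $t_G=0$, and a generator of $H$ has $t_H=0$. Since $i\ge i(p)$, the corresponding cocycles satisfy
\[|\alpha|\le C(D_i+2^p)\qquad\text{and}\qquad|\beta|\le C\big(D_i+2^{p-i(p)}\big).\]

By~\eqref{eq:tail}, the level equals $i$ with probability at most $C2^{-p_i}$. So in both cases the first term contributes at most
\[C\sum_i2^{-p_i}\phi_c(D_i)\le C+C\sum_{i\ge1}2^{i(1-2c)}\]
to the integral of $\phi_c$.

In the chart of $G$, digit $p$ of $x_2$ or $y_2$ sits at position $p+i(p)$. So, by~\eqref{eq:tail}, the second term for $\alpha$ contributes at most $C\sum_p2^{-p-i(p)}\phi_c(2^p)$. In the chart of $H$ that digit sits at position $p$, so the second term for $\beta$ contributes at most $C\sum_p2^{-p}\phi_c(2^{p-i(p)})$. Both of these are at most $C\sum_p(p+1)^{-1/2-c}$. All the series converge when $c>1/2$.
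\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ex}(ii)]
Let $q:=Q-2$ and $p_i:=2^{Qi}$ for $i\ge1$. The coordinates are $u_1,\dots,u_q,v_1,v_2\in\Z_2$, together with $2q$ spare bits in each epoch $i\ge1$. Group the spare bits in two ways: as $q$ sequences $\sigma^1,\dots,\sigma^q$ of $2$-bit strings, and as two sequences $\kappa^1,\kappa^2$ of $q$-bit strings. Let $z$ have the digits of $v_1[\kappa^1]$ in its even positions and those of $v_2[\kappa^2]$ in its odd positions. The charts are
\begin{align*}
G=\He_3\times\Z^{Q-4}&:\quad(u_1,\ u_2,\ z;\ \ u_3,\dots,u_q),\\
H=\Z^Q&:\quad\big(u_1[\sigma^1],\dots,u_q[\sigma^q],\ v_1,\ v_2\big).
\end{align*}

Apply a generator of $G$. Let $i$ be the level, and let $p$ be the highest changed position in $v_1$ or $v_2$. By~\eqref{eq:shift},
\[|\alpha|\le C(2^{p_i+2i}+2^p).\]
The level equals $i$ with probability at most $C2^{-p_i}$, so the first term contributes at most $C+C\sum_{i\ge1}2^{i(2-Qc)}$.

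Digit $p$ of $v_1$ or $v_2$ sits in $z$ at a position at least $2(p+q\,i(p))$. By~\eqref{eq:tail}, it changes with probability at most
\[C2^{-p-q\,i(p)}\le C2^{-p}(p+1)^{-q/Q}.\]
So the second term contributes at most $C\sum_p(p+1)^{-q/Q-c}$. Both series converge when $c>2/Q$.
\end{proof}

\section{Remaining issues}\label{sec:rem}

Let $c_*$ be the supremum of those $c$ for which any coupling of polynomial-growth groups with two $\phi_c$-integrable cocycles forces bi-Lipschitz cones. We have proved that $1/4\le c_*\le1/2$.

\begin{ques}
Is $c_*=1/2$?
\end{ques}

The loss occurs at the Cauchy--Schwarz inequality in Proposition~\ref{prop:lin}. That argument must allow for oscillations at different scales whose costs add in squares, whereas our examples use only jumps, whose costs add linearly. Closing the gap seems to require either showing that such oscillations cannot change the Carnot group, or using them in a better construction.

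For one cocycle and a fixed degree $Q\ge4$, the critical exponent lies between $1/(2Q)$ and $2/Q$, and we do not know its value. For $\Z^4$ and $\He_3$, the two-sided critical exponent is now known to lie between $1/4$ and $1$, but~\cite[Question 6.16]{DKLT} is not settled by our results.

\appendix
\section{Calculations in nilpotent groups}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:nil}]
(a) The function $\sz\cdot$ and the Carnot--Carath\'eodory length on $\f(E)$ are both continuous, positive away from $0$, and homogeneous under dilations. Hence they are comparable, and the latter is subadditive. By Chow's theorem, products of boundedly many elements of the unit ball of $E$ cover a neighbourhood of $0$. Dilating gives the second assertion.

(b) Work in the truncated tensor algebra with a submultiplicative norm. Replace the factors $\exp\xi_i$ by $\exp\xi_i'$ one at a time. Each replacement changes the product by at most $C_K|\xi_i-\xi_i'|$. Finally, $\log$ is a polynomial map, so it is Lipschitz on bounded sets.

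(c) Lift a shortest word letter by letter, and use (a). The identity $\xi^{(1)}=\bar g$ holds because $\bar s_1,\dots,\bar s_d$ is a basis of $V_G$. By (a), if $\xi$ lifts $g$, then $g$ is within distance $C\sz\xi$ of the identity for an invariant Riemannian metric on the Mal'cev completion. The cocompact lattice $G$ is undistorted in that metric.

(d) Choose a basis of $J_G$ whose lowest-degree terms form bases of the spaces $I_G^j$. The first assertion follows. For the second, expand $\xi$ in this basis. By induction on $j$, the coefficients of the basis vectors with lowest degree $j$ are $O(r^j)$. Modulo $I_G^j$, only basis vectors with lowest degree less than $j$ contribute to $\xi^{(j)}$.

(e) Let $\xi$ be a lift of $h$ with $\sz\xi\le Cr$. Then $\exp(u\,\mathrm{ad}\,\bar s_i)\xi$ lifts the conjugate, and its degree-$j$ component has norm at most $C\sum_{a=1}^jt^{j-a}r^a\le Crt^{j-1}$. Now apply (c).

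(f) Choose a generator $s$ with $|\lambda(\bar s)|\ge d^{-1/2}$, and an integer $q$ with $2u\sqrt d<q\le C(1+u)$. The translates of the given set by $s^{aq}$, for integers $0\le a\le r/q$, are disjoint subsets of $B_G(2r)$. So the set has at most $(q/r)|B_G(2r)|$ elements.
\end{proof}

\end{document}
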